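\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On the expected diameter of a martingale, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Dubins, Gilat \&
Meilijson on stopping Brownian Motion so as to maximize its diameter
less a linear cost, and of their sharp bound $\sqrt3\,\sigma$ on the
expected diameter of a martingale with terminal variance $\sigma^2$.
Optional sampling at two hitting times bounds from below the mean
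distance between the last term of the martingale and a level $y$.
Integration over $y$ gives the inequality, and the optimal rule is seen
from its definition to yield equality at every level. No value function,
stochastic calculus or embedding is needed. The argument also shows that
no other stopping time is optimal.
\end{abstract}

\section{Introduction}

Lester Dubins, David Gilat \& Isaac Meilijson (\cite{DGM}, 2009)
determine how large the expected diameter (supremum minus infimum) of an
$L_2$-bounded martingale can be when its last term has standard
deviation $\sigma$. Their answer, $\sqrt3\,\sigma$, joins the bounds
$\sigma$ and $\sqrt2\,\sigma$ found by Dubins \& Schwarz (\cite{DS},
1988) for the maximum and the maximal absolute value in the mean-zero
case. The aim of this note is to derive their theorem from little more
than optional sampling.

Let $B$ be standard Brownian Motion, with running maximum $M(t)$,
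running minimum $m(t)$ and diameter $D(t)=M(t)-m(t)$. For $d>0$ let
\begin{equation}\label{T}
\T_d=\inf\{t\ge0:\ M(t)\ge B(t)+d\ \text{ and }\ m(t)\le B(t)-d\},
\end{equation}
the first time at which both points at distance $d$ from the current
position have already been visited. Given a cost rate $c>0$, the
\emph{$c$-problem} of \cite{DGM} is to maximize $E[D(\tau)-c\tau]$ over
integrable stopping times $\tau$.\footnote{A finite stopping time with
infinite mean has expected payoff $-\infty$. Indeed,
$D(t)-ct\le\sup_s(B(s)-cs/4)+\sup_s(-B(s)-cs/4)-ct/2$, and both suprema
are exponentially distributed.}

The following are Theorem 1 and Corollary 1 of \cite{DGM}, except that
uniqueness is asserted there only among the rules (\ref{T}).

\begin{theorem}\label{main}
Let $c>0$ and $\T=\T_{1/(2c)}$.

\noindent{\rm(}i{\rm)} $\T$ solves the $c$-problem, and every solution
equals $\T$ a.s. In particular, $\T_d$ is a solution only for
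$d=\frac1{2c}$.

\noindent{\rm(}ii{\rm)} $E[\T]=\frac3{4c^2}$.

\noindent{\rm(}iii{\rm)} The value of the problem is
$E[D(\T)-c\T]=\frac3{4c}$.
\end{theorem}

\begin{corollary}\label{root3}
An $L_2$-bounded martingale whose last term has standard deviation
$\sigma$ has expected diameter at most $\sqrt3\,\sigma$. For every
$d>0$, equality holds for $B$ stopped at $\T_d$.
\end{corollary}

\noindent{\bf Remark}. The proof in \cite{DGM} computes the payoff of
$\T_d$ from an arbitrary state, a function given by three formulas, and
checks along an infinite sequence of stopping times that it generates a
supermartingale. It draws on L\'evy's theorem for $M-B$ and on the laws
of $B$ at first-drawdown and first-diameter times, and it reaches
general martingales through Monroe's embedding. Ernst (\cite{Ernst},
2016) shortens the derivation by guessing the piecewise value function
and verifying it through It\^o calculus. Related diameter inequalities
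are obtained by optimal stopping methods in Os\k{e}kowski (\cite{Os},
2015) and in Bednarz, Ernst \& Os\k{e}kowski (\cite{BEO}, 2024). In the
proof below there is no function to guess or verify, and martingales
with jumps are treated directly.

\medskip

\noindent{\bf Comment on the sources of the method}. Lemma \ref{level}
below is the upcrossing argument of Doob (\cite{Doob}, 1953), cut off
after one crossing. For $|y|\ge d$ it reduces to the classical one-sided
maximal inequality behind the bound of Blackwell \& Dubins (\cite{BD},
1963). Integrating that inequality over levels is a known way of
bounding the expected maximum; see Hobson (\cite{Hobson}, 1998) and
Ob\l\'oj, Spoida \& Touzi (\cite{OST}, 2014). For $|y|<d$ the lemma is
of the same kind as the hedges of double touch options in Cox \&
Ob\l\'oj (\cite{CO}, 2011), which also trade at the hitting times of two
barriers. For continuous martingales the integrand in (\ref{var}) is the
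expected local time, whose sharp bound at a single level is the subject
of Gilat, Meilijson \& Sacerdote (\cite{GMS}, 2020). What appears to be
new is that pairing the barriers $y-d$ and $y+d$ gives bounds which
integrate to the diameter, and which $\T_d$ attains for all $y$
simultaneously.

\section{Crossings and levels -- Proofs}

Martingales are right-continuous and filtrations satisfy the usual
conditions; discrete time is included by way of step functions. Two
textbook facts are used (see, e.g., \cite{RY}).

\smallskip
\noindent\emph{Optional sampling.} An $L_2$-bounded martingale $X$
converges a.s.\ and in $L_2$ to a last term $Z=X(\infty)$, and
$X(\rho)=E[Z\mid\mathcal F_\rho]$ for every stopping time $\rho$.

\smallskip
\noindent\emph{Wald's identity.} If $\tau$ is an integrable stopping
time, then $B(\cdot\wedge\tau)$ is an $L_2$-bounded martingale and
$E[B(\tau)^2]=E[\tau]$.

\subsection{One level}

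Let $X$ be an $L_2$-bounded martingale with $X(0)=0$ and last term $Z$,
and fix $d>0$. For a real level $y$ put $Y=X-y$ and, with
$\inf\emptyset=\infty$,
\[
\alpha=\inf\{t\ge0: Y(t)\ge d\},\qquad
\beta=\inf\{t\ge0: Y(t)\le-d\}.
\]
Let $\rho_1=\alpha\wedge\beta$ and $\rho_2=\alpha\vee\beta$, and set
\begin{equation}\label{n}
n(y)=P(\alpha<\infty)+P(\beta<\infty)-1
    =P(\rho_2<\infty)-P(\rho_1=\infty).
\end{equation}

Think of a gambler who tries to name the sign of $Z-y$. At time $\rho_1$
she names the current sign of $Y$. If time $\rho_2$ comes, $Y$ then has
the opposite sign and she reverses her guess. Her final guess is
\[
\eps_y=\sgn Y(\rho_1)\,\one_{\{\rho_1<\infty\}}
      +2\sgn Y(\rho_2)\,\one_{\{\rho_2<\infty\}}\ \in\{-1,0,1\}.
\]

\begin{lemma}\label{level}
For every $y$,
\begin{equation}\label{key}
E|Z-y|\ \ge\ E[\eps_y(Z-y)]\ \ge\ \max(|y|,d)+2d\,n(y).
\end{equation}
The second inequality is an equality if $X$ is continuous and
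$\rho_1<\infty$ a.s.
\end{lemma}

\noindent{\bf Proof}. The first inequality holds because
$|\eps_y|\le1$. By optional sampling,
\[
E[\eps_y(Z-y)]=E\bigl[\,|Y(\rho_1)|;\ \rho_1<\infty\bigr]
              +2E\bigl[\,|Y(\rho_2)|;\ \rho_2<\infty\bigr].
\]
If $|y|\ge d$, then $\rho_1=0$ and the first term is $|y|$. Otherwise it
is at least $d-dP(\rho_1=\infty)$. Either way it is at least
$\max(|y|,d)-2dP(\rho_1=\infty)$. The second term is at least
$2dP(\rho_2<\infty)$. Add these bounds and use (\ref{n}). If $X$ is
continuous and $\rho_1<\infty$ a.s., then $|Y(\rho_1)|=\max(|y|,d)$, and
$|Y(\rho_2)|=d$ on $\{\rho_2<\infty\}$, so both bounds are exact. \eop

Under the rule $\T_d$ the gambler always guesses and is never wrong.

\begin{lemma}\label{exact}
$\T_d$ is integrable, and for $X=B(\cdot\wedge\T_d)$ both inequalities
in {\rm(\ref{key})} are equalities for every $y$.
\end{lemma}

\noindent{\bf Proof}. If $B(2k+1)-B(2k)\ge2d$ and
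$B(2k+2)-B(2k+1)\le-d$, then $B(t)=B(2k+1)-d$ for some
$t\in[2k+1,2k+2]$, and this $t$ meets the condition in (\ref{T}). For
$k=0,1,\dots$ these events are independent with a common probability
$p>0$, so $E[\T_d]\le2/p$.

By continuity, both $Z+d$ and $Z-d$ have been visited by time $\T_d$.
Hence $\alpha\le\T_d$ if $Z\ge y$, and $\beta\le\T_d$ if $Z\le y$. Thus
$\rho_1<\infty$ a.s., and the second inequality is an equality.

Suppose that $Z>y$ but $\eps_y\ne1$. Since $\alpha$ is finite, this
means that $\alpha<\beta\le\T_d$. On its way from $B(\beta)\le y-d$ to
$Z>y$, the path is at $y$ at some time $t\in(\beta,\T_d)$. But by then
it has visited both $y+d$ and $y-d$, so $\T_d\le t$, a contradiction.
Therefore $\eps_y=1$ when $Z>y$, and symmetrically $\eps_y=-1$ when
$Z<y$. So the first inequality is an equality too. \eop

\subsection{Proof of Theorem \ref{main} and its corollary}

\begin{proposition}\label{prop}
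Let $X$ be an $L_2$-bounded martingale with $X(0)=0$, last term $Z$ and
diameter $D=\sup X-\inf X$. For every $d>0$,
\begin{equation}\label{quad}
2d\,E[D]\ \le\ 3d^2+E[Z^2],
\end{equation}
with equality for $X=B(\cdot\wedge\T_d)$.
\end{proposition}

\noindent{\bf Proof}. Subtract $|y|$ from both ends of (\ref{key}) and
integrate over the line. Since $E[Z]=0$, the difference $E|Z-y|-|y|$
equals $2E[(Z-y)^+]$ for $y\ge0$ and $2E[(y-Z)^+]$ for $y<0$. By
Tonelli's theorem,
\begin{equation}\label{var}
\int\bigl(E|Z-y|-|y|\bigr)\,dy=E[Z^2].
\end{equation}
Next, $\max(|y|,d)-|y|=(d-|y|)^+$ has integral $d^2$. Finally,
$\alpha=0$ for $y\le-d$ and $\beta=0$ for $y\ge d$, so
\[
n(y)=P(\alpha<\infty)\one_{\{y>-d\}}+P(\beta<\infty)\one_{\{y<d\}}
     -\one_{\{|y|<d\}}.
\]
As $P(\alpha<\infty)$ lies between $P(\sup X>y+d)$ and
$P(\sup X\ge y+d)$, the first term has integral $E[\sup X]$. Likewise
the second has integral $E[-\inf X]$, and so $\int n(y)\,dy=E[D]-2d$.
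Altogether,
\[
E[Z^2]\ \ge\ d^2+2d\,(E[D]-2d).
\]
This shows that $E[D]$ is finite and proves (\ref{quad}). The case of
equality follows from Lemma \ref{exact}. \eop

\noindent{\bf Concluding the proof of Theorem \ref{main}}. For an
integrable stopping time $\tau$ consider the quadratic
\[
f_\tau(x)=3x^2-2x\,E[D(\tau)]+E[\tau].
\]
By Proposition \ref{prop} and Wald's identity, $f_\tau\ge0$ on
$(0,\infty)$, and $f_{\T_d}(d)=0$ for every $d>0$. Take $d=\frac1{2c}$.
Since
\[
E[D(\tau)-c\tau]=\frac3{4c}-c\,f_\tau(d),
\]
$\T_d$ is optimal and (\emph{iii}) holds.

Now let $\tau$ be any optimal stopping time, for instance $\T_d$. Then
$d$ is a root of $f_\tau$, and a double root because $f_\tau\ge0$ near
$d$. Thus $f_\tau(x)=3(x-d)^2$, that is,
\begin{equation}\label{moments}
E[D(\tau)]=3d,\qquad E[\tau]=3d^2.
\end{equation}
This proves (\emph{ii}). As $c$ is arbitrary, it also shows that
distinct rules (\ref{T}) have distinct means, so that only one of them
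is optimal for a given $c$. All that is asserted in \cite[Theorem
1]{DGM} is now proved.

For uniqueness among all stopping times, note that $f_\tau(d)=0$ forces
equality throughout (\ref{key}), with $X=B(\cdot\wedge\tau)$, for almost
every $y$. Choose a countable dense set of such levels. Almost surely,
$\eps_y(Z-y)=|Z-y|$ for all of them. For each one with $y<Z=B(\tau)$ we
then have $\eps_y=1$, hence $\alpha<\infty$ and $M(\tau)\ge y+d$.
Therefore $M(\tau)\ge B(\tau)+d$, and symmetrically
$m(\tau)\le B(\tau)-d$. So $\tau\ge\T_d$ a.s. By (\ref{moments}) the two
times have the same mean, and hence they are equal a.s. \eop

\noindent{\bf Proof of Corollary \ref{root3}}. Subtracting $X(0)$ from
the martingale $X$ preserves its diameter and lowers the variance of its
last term by $\operatorname{Var}X(0)$. We may therefore assume that
$X(0)=0$, and also that $\sigma>0$, since otherwise $X\equiv0$. With
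$d=\sigma/\sqrt3$, inequality (\ref{quad}) reads
$E[D]\le\sqrt3\,\sigma$. For $B$ stopped at any $\T_d$, (\ref{moments})
and Wald's identity give $E[D]=3d$ and $\sigma=\sqrt3\,d$. \eop

\section{A problem left open: the spider}

Dubins' spider problem, recorded in \cite{DGM}, replaces the line by
several rays joined at the origin and the diameter by the total length
visited. The best constants for one and two rays are $\sqrt2$ and
$\sqrt3$, and Ernst \cite{Ernst} conjectures that the constant for three
rays is not $2$. The present argument does not decide this. It uses the
fact that every point of the line has exactly two points at distance $d$
from it, which fails near a junction of three or more rays.

\begin{thebibliography}{99}

\bibitem{BEO} Bednarz, E., Ernst, P. A. and Os\k{e}kowski, A. (2024). On
the diameter of the stopped spider process. \emph{Math. Oper. Res.}
{\bf 49}.

\bibitem{BD} Blackwell, D. and Dubins, L. E. (1963). A converse to the
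dominated convergence theorem. \emph{Illinois J. Math.} {\bf 7},
508--514.

\bibitem{CO} Cox, A. M. G. and Ob\l\'oj, J. (2011). Robust hedging of
double touch barrier options. \emph{SIAM J. Financial Math.} {\bf 2},
141--182. arXiv:0808.4012.

\bibitem{Doob} Doob, J. L. (1953). \emph{Stochastic Processes}. Wiley,
New York.

\bibitem{DGM} Dubins, L. E., Gilat, D. and Meilijson, I. (2009). On the
expected diameter of an $L_2$-bounded martingale. \emph{Ann. Probab.}
{\bf 37}, 393--402. arXiv:0807.3571.

\bibitem{DS} Dubins, L. E. and Schwarz, G. (1988). A sharp inequality
for sub-martingales and stopping-times. \emph{Ast\'erisque}
{\bf 157--158}, 129--145.

\bibitem{Ernst} Ernst, P. (2016). Exercising control when confronted by
a (Brownian) spider. \emph{Oper. Res. Lett.} {\bf 44}(4).
arXiv:1605.01863.

\bibitem{GMS} Gilat, D., Meilijson, I. and Sacerdote, L. (2020). A sharp
bound on the expected local time of a continuous
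$\mathcal L_2$-bounded martingale. arXiv:2002.06978.

\bibitem{Hobson} Hobson, D. G. (1998). Robust hedging of the lookback
option. \emph{Finance Stoch.} {\bf 2}, 329--347.

\bibitem{OST} Ob\l\'oj, J., Spoida, P. and Touzi, N. (2014). Martingale
inequalities for the maximum via pathwise arguments. arXiv:1409.6255.

\bibitem{Os} Os\k{e}kowski, A. (2015). Estimates for the diameter of a
martingale. \emph{Stochastics} {\bf 87}.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales
and Brownian Motion}, 3rd ed. Springer, Berlin.

\end{thebibliography}
\end{document}
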